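\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,pifont}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\pst}{\operatorname{pst}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
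\newcommand{\res}{{\restriction}}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}

\title{The number of Polish topologies on a group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 03E35, 03E15, 22A05, 22A15}
\keywords{Polish groups, Polish semigroups, uniqueness of topology, constructible universe, independence}

\begin{document}

\begin{abstract}
We ask which cardinals occur as the number of Polish topologies on a group or a semigroup. We prove that the existence of a group with exactly two Polish group topologies is independent of ZFC. If $V=L$, then every cardinal $\kappa\leq 2^{\mathfrak c}$ occurs. For $\kappa\geq1$ the witness can be taken to be a virtually nilpotent group of finite exponent which is the endomorphism monoid of a countable structure. On the other hand, it is consistent with ZFC+CH that every group has exactly $0$, $1$ or $2^{\mathfrak c}$ Polish group topologies. The construction identifies Polish topologies with solutions, up to continuous error, of systems of linear functional equations. For monoids we realize every finite number in ZFC, which answers a question of Bardyla and Elliott in the negative.
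\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

Throughout, functions are written to the left of their arguments, $\N=\{0,1,\ldots\}$ and $\cc=2^{\aleph_0}$. A \emph{Polish semigroup topology} on a semigroup $S$ is a separable completely metrizable topology for which multiplication is jointly continuous. We write $\pst(S)$ for the number of such topologies. They are counted as families of sets, not up to isomorphism. Each one is determined by a countable base, so $\pst(S)\leq 2^{\cc}$. By a theorem of Montgomery~\cite{Mon}, the Polish semigroup topologies on a group are precisely its Polish group topologies.

Many groups are known to have exactly one Polish topology. Among them are $\Sym(\N)$~\cite{Gau,KR}, homeomorphism groups of manifolds~\cite{Kal} and mapping class groups~\cite{GILV}; see also~\cite{GP}. The standard examples of non-uniqueness, such as $(\mathbb R,+)$ and $\operatorname{SL}_2(\mathbb C)$, come from Hamel bases or discontinuous field automorphisms (see~\cite{BHK}), and they have $2^{\cc}$ Polish topologies. Some use of choice is unavoidable, since in the models of Solovay~\cite{Sol} and Shelah~\cite{She} where all sets of reals have the Baire property, no group has two Polish topologies. A construction by transfinite recursion normally involves many free choices. It is therefore natural to ask whether a group with two Polish topologies must have $2^\cc$ of them, or at least infinitely many. We know of no earlier example, under any set-theoretic hypothesis, of a group $G$ with $1<\pst(G)<2^\cc$.

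More values are known for semigroups. The monoids $\N^\N$ and $\End(\mathbb Q,\leq)$ have one Polish semigroup topology, and the monoid of binary relations on $\N$ has none~\cite{EJMMMP,PS}. The symmetric inverse monoid has $\aleph_0$ of them~\cite{BEMP}. Bardyla and Elliott~\cite{BE} proved that $\pst(\End(\N,<))=\cc$, and asked in~\cite[Section 6]{BE} whether $0$, $1$, $\aleph_0$, $\cc$ and $2^\cc$ are the only possible values of $\pst$.

In this paper we show that the question for groups is undecidable in ZFC, and that the question of Bardyla and Elliott has a negative answer. The main difficulty is that counting topologies requires control of \emph{all} of them, including those that do not come from automorphisms. We obtain this control from the following notion.

Fix a prime $p$, and let $O=\F_p[[t]]$. A \emph{$p$-space} is a topological $\F_p$-vector space isomorphic to a countable product of countable discrete spaces.

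\begin{definition}\label{def:system}
A \emph{linear system} $\Sigma$ consists of the following data.
\begin{enumerate}[\rm(1)]
\item Countably many \emph{unknowns} $\xi_j$, $j\in J$, each with a pair of $p$-spaces $M_j,N_j$.
\item A set $J_O\subseteq J$, with topological $O$-module structures on $M_j$ and $N_j$ for $j\in J_O$.
\item Countably many terms, called the \emph{equations} of $\Sigma$. A \emph{term} from a $p$-space $V$ to a $p$-space $V'$ is a finite formal sum $\tau=\sum_k\beta_k\xi_{j_k}\alpha_k$, where $\alpha_k\colon V\to M_{j_k}$ and $\beta_k\colon N_{j_k}\to V'$ are continuous and additive.
\end{enumerate}
An \emph{assignment} is a family $g=(g_j)_{j\in J}$ of additive maps $g_j\colon M_j\to N_j$, not necessarily continuous. Put $\tau[g]=\sum_k\beta_kg_{j_k}\alpha_k$, and consider the maps
\[
\tau[g]\quad(\tau\text{ an equation}),\qquad (\lambda,x)\mapsto g_j(\lambda x)-\lambda g_j(x)\quad(j\in J_O,\ \lambda\in O).
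\]
We call $g$ a \emph{solution} if all these maps vanish, and an \emph{approximate solution} if they are all continuous. We write $D(\Sigma)$ for the $\F_p$-vector space of approximate solutions modulo the assignments in which every $g_j$ is continuous.
\end{definition}

The following theorem of ZFC, proved in Section~\ref{sec:systems}, turns the counting of topologies into linear algebra.

\begin{theorem}\label{thm:coding}
For every linear system $\Sigma$ there is a group $G$ whose Polish topologies are in bijection with $D(\Sigma)$. The group $G$ has trivial centre, finite exponent and a nilpotent subgroup of class two and finite index. One of its Polish topologies is non-archimedean. If every element of $D(\Sigma)$ is represented by a solution, then $\Aut(G)$ permutes the Polish topologies on $G$ transitively.
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}\label{thm:L}
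Assume $V=L$. For every cardinal $\kappa$ with $1\leq\kappa\leq2^\cc$ there is a group $G$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $G$ has exactly $\kappa$ Polish group topologies.
\item $G$ is virtually nilpotent and has finite exponent.
\item $G$ is isomorphic to the endomorphism monoid of a countable relational structure.
\item If $\kappa$ is finite, then in each Polish topology on $G$ the continuous automorphisms form a subgroup of index $\kappa$ in $\Aut(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
If ZFC is consistent, then so is the theory ZFC + CH + ``every group has exactly $0$, $1$ or $2^\cc$ Polish group topologies''.
\end{theorem}

These are proved in Sections~\ref{sec:few} and~\ref{sec:three}, respectively. Together they give the following.

\begin{corollary}
For each $\kappa\in\{2,3,\ldots,\aleph_0,\cc\}$, the existence of a group with exactly $\kappa$ Polish group topologies is independent of ZFC+CH.
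\end{corollary}

For monoids no additional axiom is needed. The next result, proved in Section~\ref{sec:monoids}, answers the question of Bardyla and Elliott.

\begin{theorem}\label{thm:monoids}
For every positive integer $n$ there is a monoid with exactly $n$ Polish semigroup topologies.
\end{theorem}

To prove Theorem~\ref{thm:L} we construct a system with $D(\Sigma)\cong\F_p$. We start from a definable discontinuous functional and add equations that determine it up to a scalar. These equations introduce auxiliary unknowns, which we then determine in the same way, and so on. Two devices make this possible. The first, in Section~\ref{sec:measures}, makes a functional vanish on a prescribed analytic set without restricting it in any other way. It rests on the connection between CH and the projective dimension of rational function fields, discovered by Osofsky~\cite{Oso}. The second, in Section~\ref{sec:few}, passes from analytic to $\Sig$ conditions, and uses an ultrafilter limit and the closed graph theorem to absorb the continuous errors. We also use two classical ideas: Mal'cev's coding of a ring in a Heisenberg group~\cite{Mal}, and G\"odel's method for making transfinite constructions in $L$ definable (see~\cite{Mil}).

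Table~\ref{table} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
 & semigroups & groups & groups in the model\\
number of topologies & in ZFC & in $L$ & of Theorem~\ref{thm:three}\\ \hline
$0$, $1$, $2^\cc$ & \yes\ (classical) & \yes & \yes\\
$2,3,\ldots$ & \yes\ (Theorem~\ref{thm:monoids}) & \yes & \no\\
$\aleph_0$ & \yes\ \cite{BEMP} & \yes & \no\\
$\cc$ & \yes\ \cite{BE} & \yes & \no
\end{tabular}
\medskip
\caption{The values that occur (\yes) and do not occur (\no).}
\label{table}
\end{table}

\section{Polish group topologies and linear systems}\label{sec:systems}

In this section we prove Theorem~\ref{thm:coding}. We use the following standard facts repeatedly; see~\cite[Section 9]{Kec} and~\cite[Section 2]{RS}.

\begin{lemma}[Folklore]\label{lem:folk}
Let $f\colon A\to B$ be a homomorphism of Polish groups.
\begin{enumerate}[\rm(1)]
\item If $f$ is Baire measurable, then it is continuous. If $f$ is continuous and surjective, then it is open.
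\item If $\ell f$ is continuous for all $\ell$ in a point-separating family of continuous maps from $B$ to Hausdorff spaces, then $f$ has closed graph and is continuous.
\item Every analytic subgroup of countable index in $A$ is open.
\end{enumerate}
\end{lemma}

The $p$-spaces are exactly the Polish $\F_p$-vector spaces with a base at $0$ consisting of open subgroups. Indeed, such a space is the inverse limit of a sequence of countable discrete spaces along surjections, and these surjections split. A \emph{functional} on a $p$-space is an additive map to $\F_p$. Every $p$-space has a countable point-separating family of continuous functionals.

\begin{lemma}\label{lem:split}
Let $M,N$ be $p$-spaces. Suppose that the abstract group $E=M\times N$ carries a Polish group topology for which the inclusion $N\to E$ and the projection $\pi\colon E\to M$ are continuous. Then there is an additive map $g\colon M\to N$ such that $(x,y)\mapsto(x,y-g(x))$ is a homeomorphism from $E$ onto the topological product $M\times N$.
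\end{lemma}

\begin{proof}
By Lemma~\ref{lem:folk}(1), $\pi$ is open and $N=\ker\pi$ carries its original topology. Let $\ell$ be a continuous additive map from $N$ to a discrete $p$-space. Choose a symmetric neighbourhood $U$ of $0$ in $E$ with $(U+U+U)\cap N\subseteq\ker\ell$, and an open subgroup $M'\subseteq\pi(U)$ of $M$. Every element of the open subgroup $E'=\pi^{-1}(M')$ has the form $u+y$ with $u\in U$ and $y\in N$. By the choice of $U$, the rule $u+y\mapsto\ell(y)$ is well defined and additive on $E'$. It extends $\ell$ and vanishes on $U\cap E'$. Any additive extension of this map to $E$ is therefore continuous.

Applying this to the coordinate maps of $N$ gives a continuous additive retraction $r\colon E\to N$. It has the form $r(x,y)=y-g(x)$. The map $(\pi,r)$ is a continuous isomorphism of Polish groups, hence a homeomorphism.
\end{proof}

Algebras are not assumed to be associative. A \emph{Polish ring topology} is a Polish topology for which addition and multiplication are continuous.

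\begin{lemma}\label{lem:ring}
For every linear system $\Sigma$ there is a nonzero unital $\F_p$-algebra $\Lambda$ whose Polish ring topologies are in bijection with $D(\Sigma)$. The topology corresponding to $0$ makes $\Lambda$ a $p$-space. If $g$ is a solution, then an automorphism of $\Lambda$ carries this topology to the one corresponding to $g$.
\end{lemma}

\begin{proof}
We first build a structure with countably many sorts. The \emph{basic} sorts are separate copies of $\F_p$, of $O$, of each $M_j$ and $N_j$, and of the domain $V_\tau$ and codomain $V'_\tau$ of each equation $\tau=\sum_k\beta_k\xi_{j_k}\alpha_k$. The other sorts are
\[
E_j=M_j\times N_j\qquad\text{and}\qquad E_\tau=V_\tau\times\textstyle\prod_kN_{j_k}.
\]
The operations are the following.
\begin{enumerate}[\rm(a)]
\item On each basic sort, countably many continuous functionals that separate points.
\item The inclusions $N_j\to E_j$ and the projections $E_j\to M_j$.
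\item The maps sending $(x,(y_k))\in E_\tau$ to $x\in V_\tau$, to $(\alpha_kx,y_k)\in E_{j_k}$, and to $\sum_k\beta_ky_k\in V'_\tau$.
\item The scalar multiplications $O\times E_j\to E_j$ for $j\in J_O$.
\end{enumerate}
Call a family of Polish group topologies on the sorts \emph{admissible} if it makes every operation continuous.

For an assignment $g$, define a family $\Tau_g$ as follows. The basic sorts keep their original topologies. The sorts $E_j$ and $E_\tau$ receive the product topologies in the new coordinates
\[
(x,y')=(x,\,y-g_j(x)),\qquad (x,(y'_k))=(x,(y_k-g_{j_k}\alpha_kx)).
\]
In these coordinates only two kinds of operations change their formulas. The map $E_\tau\to V'_\tau$ becomes $\sum_k\beta_ky_k'+\tau[g](x)$, and scalar multiplication becomes
\[
\lambda\cdot(x,y')=(\lambda x,\ \lambda y'+\lambda g_j(x)-g_j(\lambda x)).
\]
Thus $\Tau_g$ is admissible exactly when $g$ is an approximate solution. Moreover, $\Tau_g=\Tau_{g'}$ exactly when every $g_j-g'_j$ is continuous. If $g$ is a solution, then the change of coordinates is an automorphism of the structure.

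Conversely, consider any admissible family. By (a) and Lemma~\ref{lem:folk}, the basic sorts have their original topologies. By (b) and Lemma~\ref{lem:split}, there is an assignment $g$ such that the family agrees with $\Tau_g$ on each $E_j$. The maps from $E_\tau$ to $V_\tau$ and to the $E_{j_k}$ separate points, and are continuous for both families. So the two families also agree on $E_\tau$. The admissible families are therefore in bijection with $D(\Sigma)$.

Now let $A$ be the product of all the sorts. Regard the operations in (a)--(c), and the projections onto the sorts, as additive maps $A\to A$, and list them as $r_0,r_1,\ldots$. For $a,a'\in A$, let $m(a,a')$ have $E_j$-coordinate $a_O\cdot a'_{E_j}$ for $j\in J_O$, and all other coordinates $0$. If a Polish group topology on $A$ makes the projections continuous, then the sorts are closed, and the topology is the product topology by Lemma~\ref{lem:folk}(1). So admissible families correspond to Polish group topologies on $A$ that make $m$ and all $r_n$ continuous.

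Let $\Lambda=\F_p1\oplus\bigoplus_{n}\F_pe_n\oplus A$, with unit $1$ and
\[
e_ne_n=e_n,\quad e_ne_{n'}=0\ \ (n\neq n'),\quad e_na=r_n(a),\quad ae_n=0,\quad aa'=m(a,a').
\]
Then $A=\{x\in\Lambda: xe_n=0\text{ for all }n\}$. In any Polish ring topology, $A$ is therefore closed of countable index, hence open, and $m$ and the $r_n$ are continuous. Conversely, any topology on $A$ of the above kind becomes a Polish ring topology on $\Lambda$ when $A$ is declared open. Automorphisms of the many-sorted structure extend to $\Lambda$ by fixing $1$ and the $e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Take $\Lambda$ from Lemma~\ref{lem:ring}. Let $k=\F_{p^2}$ and $\Lambda'=\Lambda\otimes_{\F_p}k=\Lambda\oplus\Lambda\theta$, where $\theta\in k\setminus\F_p$. Let $H$ be the group on $(\Lambda')^3$ with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
It is nilpotent of class two and has finite exponent. Let $T$ be the group of its automorphisms
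\[
d_{u,v}(x,y,z)=(ux,vy,uvz),\qquad u,v\in k^\times,
\]
and let $\sigma$ be the automorphism induced by the Frobenius map of $k$. Put $Q=T\rtimes\langle\sigma\rangle$ and $G=H\rtimes Q$. If $hq$ is central in $G$, then $T$ fixes $h$, so $h=1$. Then $q=1$, because $Q$ acts faithfully.

A Polish ring topology on $\Lambda$ gives a Polish group topology on $G$ in which $H\cong\Lambda^6$ is open. This topology is non-archimedean if $\Lambda$ is a $p$-space: the set $U'\times U'\times U$ is an open subgroup whenever $U'$ and $U$ are open subgroups of $\Lambda'$ with $U'U'\subseteq U$. Automorphisms of $\Lambda$ induce automorphisms of $G$. It remains to show that every Polish topology on $G$ arises from exactly one Polish ring topology on $\Lambda$.

Fix a Polish topology on $G$. The elements $h^{-1}d(h)$, for $h\in H$ and $d\in T$, include the three coordinate axes of $H$. Hence $HT$ is generated by the conjugates of $T$, and $H$ is the commutator subgroup of $HT$. So $H$ is analytic of finite index, and therefore open.

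Fix $u\in k^\times\setminus\{1\}$. The subgroups
\[
H_1=\Lambda\times0\times0,\qquad H_2=0\times\Lambda\times0,\qquad H_3=0\times0\times\Lambda
\]
are the sets of points of $H$ fixed by $\sigma$ and by $d_{1,u}$, $d_{u,1}$ and $d_{u,u^{-1}}$, respectively. Hence they are closed. The commutator of $(x,0,0)$ and $(0,y,0)$ is $(0,0,xy)$. Taking $x=1$ or $y=1$ shows that $H_1$, $H_2$ and $H_3$ induce the same Polish group topology on $\Lambda$. The same formula then shows that it is a ring topology.

Each $\theta H_i$ is a conjugate of $H_i$ by an element of $T$. Multiplication therefore gives a continuous bijection
\[
H_1\times\theta H_1\times H_2\times\theta H_2\times H_3\times\theta H_3\times Q\to G
\]
whose domain is homeomorphic to $\Lambda^6\times Q$. By the Lusin--Souslin theorem~\cite[Section 15]{Kec}, the topology on $\Lambda$ determines the Borel sets of $G$. By Lemma~\ref{lem:folk}(1), it determines the topology of $G$.
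\end{proof}

The next observation is a variant of~\cite[Lemma 4.10]{CL}.

\begin{lemma}\label{lem:product}
If $G_1$ and $G_2$ have trivial centre, then the Polish topologies on $G_1\times G_2$ are exactly the products of Polish topologies on the factors.
\end{lemma}

\begin{proof}
Each factor is the centralizer of the other, and so is closed in any Polish topology. Multiplication from the topological product of the two factors is a continuous isomorphism, hence a homeomorphism.
\end{proof}

\section{Definable constructions in $L$}\label{sec:L}

In Sections~\ref{sec:L}--\ref{sec:few} we assume $V=L$. Real parameters are allowed in $\Sig$ definitions. A map is called $\Sig$ if its graph is, and a solution $f$ is called $\Sig$ if every $f_j$ is. Sums and compositions of $\Sig$ maps are again $\Sig$.

\begin{lemma}[Folklore]\label{lem:recursion}
Let $B,B'$ be nonempty standard Borel spaces. Let $\Q$ be a nonempty family of nonempty countable subsets of $B$, closed under unions of countable chains. For $r\in B'$, let $\D_r\subseteq\Q$ be such that every member of $\Q$ is contained in a member of $\D_r$. Suppose that the relation ``$x\in B^\N$ enumerates a member of $\D_r$'' is $\Sig$. Then there is a chain in $\Q$ that meets every $\D_r$ and has $\Sig$ union.
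\end{lemma}

\begin{proof}
Identify $B$ and $B'$ with Borel subsets of $2^\N$. Under $V=L$, a set of reals is $\Sig$ if and only if it is $\Sigma_1$-definable with parameters over $L_{\omega_1}$; see~\cite[Chapter 25]{Jech}. Over $L_{\omega_1}$, every $\Sigma_1$ relation has a $\Sigma_1$ uniformization, and $\Sigma_1$ functions are closed under recursion. Take a $\Sigma_1$ enumeration $(r_\alpha)_{\alpha<\omega_1}$ of $B'$. By $\Sigma_1$ recursion, choose enumerations $x_\alpha$ of members of $\D_{r_\alpha}$, each containing all the earlier ones. The union $\{x_\alpha(n):\alpha<\omega_1,\ n\in\N\}$ is $\Sigma_1$.
\end{proof}

Let $k$ be a Polish field, or a polynomial ring over one in finitely many variables. We call a $k$-module \emph{coded} if its elements have names in a standard Borel space, in such a way that the relations $\lambda_1y_1+\dots+\lambda_ny_n=0$ between scalars and names are analytic. The complexity of subsets and maps is then measured in terms of names. A $p$-space is coded over $\F_p$, with each element as its own name.

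\begin{corollary}\label{cor:definable}\
\begin{enumerate}[\rm(1)]
\item There is a $\Sig$ non-principal ultrafilter $\U$ on $\N$.
\item If $Y_0$ is an analytic subspace of a coded vector space $Y$, then there is a $\Sig$ linear projection of $Y$ onto $Y_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\Q$ consist of the countable families of subsets of $\N$ that contain the cofinite sets and have the finite intersection property. Let $\D_r$ consist of those containing $r$ or $\N\setminus r$. Apply Lemma~\ref{lem:recursion}.

(2) We may assume that $Y\neq Y_0$. Let $\Q$ consist of the nonempty countable sets of names that are linearly independent modulo $Y_0$. This is a coanalytic condition. Let $\D_y$ consist of those which, together with $Y_0$, span a subspace containing $y$. Lemma~\ref{lem:recursion} gives a $\Sig$ basis of a complement of $Y_0$. The projection along this complement is $\Sig$.
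\end{proof}

Let $F=\F_p((t))$ and $R=F[X_1,X_2,X_3]$, and let $K$ be the field of fractions of $R$. Let $Z=C(O^3,F)$ with the supremum norm. This is a $p$-space, and it is an $R$-module in which $X_i$ acts as multiplication by the $i$th coordinate. We identify $F$ with the constant functions.

Under CH, the $R$-module $K$ has projective dimension $2$, by Osofsky~\cite{Oso}. The next lemma is a definable form of the resulting vanishing of $\Ext^3$.

\begin{lemma}\label{lem:koszul}
Let $Y$ be a $K$-vector space that is coded as an $R$-module, and let $h\colon Y\to Z$ be $F$-linear and $\Sig$. Then there are $F$-linear $\Sig$ maps $G_1,G_2,G_3\colon Y\to Z$ such that
\begin{equation}\label{eq:koszul}
h(y)=\sum_{i=1}^3\big(G_i(X_iy)-X_iG_i(y)\big)\qquad\text{for all }y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
For an $R$-module $B$, let $d_B\colon\Hom_F(B,Z)^3\to\Hom_F(B,Z)$ be given by the right-hand side of~\eqref{eq:koszul}. The Koszul complex of the regular sequence $X_i\otimes1-1\otimes X_i$ on $R\otimes_FB$ is a free resolution of $B$ of length three; see~\cite[Section 4.5]{Wei}. Applying $\Hom_R(-,Z)$ gives
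\[
\operatorname{coker}d_B\cong\Ext^3_R(B,Z).
\]

Call a submodule of $Y$ \emph{tame} if it is the union of an increasing sequence of finitely generated free submodules. A tame module has countable dimension over $F$, and the union of a countable chain of tame modules is tame. Every finitely generated submodule of $Y$ lies in a finitely generated free one: choose a $K$-basis of its span and divide by a common denominator. Hence every countably generated submodule of $Y$ lies in a tame one.

If $B=\bigcup_nB_n$ is tame, with the $B_n$ as above, then there is an exact sequence $0\to\bigoplus_n B_n\to\bigoplus_n B_n\to B\to0$. So $B$ has projective dimension at most $1$. For tame modules $B\subseteq B'$, the exact sequence
\[
\Ext^2_R(B,Z)\to\Ext^3_R(B'/B,Z)\to\Ext^3_R(B',Z)
\]
then shows that $d_{B'/B}$ is surjective.

It follows that a solution $G=(G_1,G_2,G_3)$ of~\eqref{eq:koszul} on $B$ extends to a solution on $B'$. To see this, extend $G$ to any $F$-linear triple $G'$ on $B'$. The map $h-d_{B'}G'$ vanishes on $B$, so it equals $d_{B'/B}G''$ for some triple $G''$ on $B'/B$. Now add the lift of $G''$ to $G'$.

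Let $\Q$ consist of the nonempty countable sets of quadruples $(y,z_1,z_2,z_3)$, with $y$ a name and $z_i\in Z$, such that
\begin{itemize}
\item the $F$-span $B$ of the elements $y$ is a tame submodule;
\item the rules $y\mapsto z_i$ extend to $F$-linear maps $G_i$ on $B$;
\item these maps satisfy~\eqref{eq:koszul} on $B$.
\end{itemize}
These conditions are $\Sig$. The first asserts the existence of countably many coefficients and bases, subject to analytic and coanalytic conditions. The second is coanalytic. The third need only be checked on the listed elements. Let $\D_y$ consist of the members of $\Q$ whose span contains $y$. The preceding paragraphs verify the remaining hypotheses of Lemma~\ref{lem:recursion}. The union of the resulting chain extends linearly to the required maps.
\end{proof}

\section{Measures on the Baire space}\label{sec:measures}

The goal of this section is Proposition~\ref{prop:vanish}, which allows us to impose one linear condition for each point of the Baire space $W=\N^\N$.

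Products of discrete sets, including $p$-spaces, carry the product uniformity. So a map between two such products is uniformly continuous when each of its coordinates depends on finitely many coordinates of the argument. If $I$ is a countable product of nonempty countable discrete sets, then there is a uniformly continuous surjection $W\to I$ with a continuous right inverse.

\begin{definition}
Let $\M$ be the set of functions $\mu\colon\N^{<\N}\to\F_p$ that have finite support on each level $\N^n$ and satisfy $\mu(s)=\sum_i\mu(s^\frown i)$ for all $s$. It is a $p$-space, being the inverse limit of the discrete spaces $\F_p^{(\N^n)}$. For $w\in W$, let $\delta_w\in\M$ be the indicator of the set of initial segments of $w$.
\end{definition}

The elements $\delta_w$ are linearly independent and span a dense subspace. Every uniformly continuous map $\alpha$ from $W$ to a $p$-space $V$ induces a continuous additive map $\bar\alpha\colon\M\to V$ with $\bar\alpha(\delta_w)=\alpha(w)$. Indeed, if a coordinate $\alpha_n$ of $\alpha$ depends only on $w\res m$, put $\bar\alpha_n(\mu)=\sum_{s\in\N^m}\mu(s)\alpha_n(s)$.

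Let $M=\M[[t]]$. This is a $p$-space and a topological $O$-module, and $\M\subseteq M$. We view its elements as functions $\N^{<\N}\to O$. The identity $\mu(s)=\sum_i\mu(s^\frown i)$ still holds, with a convergent sum. Choosing successive children, we obtain for every $\mu\in M$:
\begin{equation}\label{eq:branch}
\text{if }\mu(s)\neq0,\text{ then some }w\supseteq s\text{ has }\mu(w\res n)\neq0\text{ for all }n\geq|s|.
\end{equation}

For a uniformly continuous $v\colon W\to O$, the map $w\mapsto v(w)\delta_w$ induces a continuous $O$-linear operator $T_v$ on $M$. Since the $O$-span of the $\delta_w$ is dense, $v\mapsto T_v$ is a homomorphism of $O$-algebras.

The zero set in $(O^3)^n$ of a nonzero polynomial over $\F_p$ is closed and nowhere dense. By Mycielski's theorem~\cite[Theorem 19.1]{Kec}, there is a Cantor set in $O^3$ such that the coordinates of any $n$ distinct points of it are $3n$ algebraically independent elements over $\F_p$. Fix a uniformly continuous injection $u=(u_1,u_2,u_3)$ of $W$ into this set, for instance through the map $w\mapsto0^{w(0)}10^{w(1)}1\cdots$ from $W$ to $2^\N$. Make $M$ a module over $R_0=O[X_1,X_2,X_3]$ by letting $X_i$ act as $T_i:=T_{u_i}$.

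\begin{lemma}\label{lem:torsion}
Every $R_0$-torsion element of $M$ is a finite $O$-linear combination of the $\delta_w$.
\end{lemma}

\begin{proof}
Let $q\mu=0$, where $0\neq q\in R_0$. Suppose that the coefficients of $q$ generate a field of transcendence degree $d$ over $\F_p$. If $q\circ u$ has $n$ distinct zeros, then $3n\leq d+2n$. So $q\circ u$ has finitely many zeros.

Suppose that $w$ is not one of them. Choose $s\subseteq w$ such that $q\circ u$ has constant valuation $m$ on the cylinder $[s]$. Let $v$ equal $t^m/(q\circ u)$ on $[s]$ and $0$ elsewhere. Then $v\colon W\to O$ is uniformly continuous, and
\[
0=T_v(q\mu)=t^mT_{1_{[s]}}\mu .
\]
Hence $\mu(s')=0$ for all $s'\supseteq s$. By~\eqref{eq:branch}, $\mu$ is therefore supported on the initial segments of the finitely many zeros of $q\circ u$. Such a $\mu$ is a linear combination of the corresponding $\delta_w$.
\end{proof}

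\begin{proposition}\label{prop:vanish}
Let $\Sigma$ be a linear system with a $\Sig$ solution $f$, and let $\tau$ be a term from $V$ to $\F_p$. Let $I$ be a countable product of nonempty countable discrete sets, and let $\alpha\colon I\to V$ be uniformly continuous with $\tau[f]\circ\alpha=0$. Then three unknowns and one equation can be added to $\Sigma$ so that
\begin{enumerate}[\rm(1)]
\item $f$ extends to a $\Sig$ solution of the new system;
\item $\tau[g]\circ\alpha$ is continuous for every approximate solution $g$ of the new system.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $I=W$. Add unknowns $\xi_1,\xi_2,\xi_3$ from $M$ to $Z$, with new indices placed in $J_O$. Add the following equation from $\M$ to $Z$, where $\F_p\subseteq Z$ and $\M\subseteq M$:
\begin{equation}\label{eq:gadget}
\tau\bar\alpha-\sum_{i=1}^3(\xi_iT_i-X_i\xi_i).
\end{equation}

(1) The functional $\chi=\tau[f]\bar\alpha$ on $\M$ is $\Sig$ and vanishes on every $\delta_w$. Let $Y=K\otimes_{R_0}M$, and let $\rho\colon M\to Y$ be the natural map. Its kernel is the torsion submodule. Name the elements $\rho(\mu)/q$ of $Y$ by the pairs $(\mu,q)\in M\times(R_0\setminus\{0\})$. After clearing denominators, a linear relation in $Y$ says that a certain element of $M$ is torsion. So $Y$ is coded as an $R$-module.

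Let $Y_0$ be the $F$-span of $\rho(\M)$, an analytic subspace of $Y$. We claim that $\rho(\mu)\mapsto\chi(\mu)$ extends to an $F$-linear map $h_0\colon Y_0\to F$. Suppose that $\sum_k\lambda_k\rho(\mu_k)=0$, with $\mu_k\in\M$ and $\lambda_k\in F$. We may assume that $\lambda_k=\sum_n\lambda_{k,n}t^n\in O$. By Lemma~\ref{lem:torsion}, $\sum_k\lambda_k\mu_k$ is an $O$-linear combination of the $\delta_w$. Hence each of its coefficients $\sum_k\lambda_{k,n}\mu_k$ is an $\F_p$-linear combination of the $\delta_w$, and is annihilated by $\chi$. Thus $\sum_k\lambda_k\chi(\mu_k)=0$, which proves the claim.

The map $h_0$ is $\Sig$. Composing it with a projection from Corollary~\ref{cor:definable}(2), we extend it to an $F$-linear $\Sig$ map $h\colon Y\to F\subseteq Z$. Take $G_1,G_2,G_3$ from Lemma~\ref{lem:koszul}. The maps $f_i=G_i\rho$ are $O$-linear and $\Sig$, and they make~\eqref{eq:gadget} vanish.

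(2) Let $g$ be an approximate solution. Let $c\colon\M\to Z$ be the value of~\eqref{eq:gadget} at $g$, and put $c_i(\lambda,\mu)=g_i(\lambda\mu)-\lambda g_i(\mu)$. These maps are continuous. Since $T_i\delta_w=u_i(w)\delta_w$, we have
\[
\tau[g](\alpha(w))=c(\delta_w)+\sum_ic_i(u_i(w),\delta_w)+\sum_i(u_i(w)-X_i)\,g_i(\delta_w).
\]
This is an equality of functions on $O^3$, with constant left-hand side. Evaluate it at the point $u(w)$. The last sum vanishes there, and the remaining terms depend continuously on $w$.
\end{proof}

\section{Groups with few Polish topologies}\label{sec:few}

In this section we prove Theorem~\ref{thm:L}. The key step shows that any $\Sig$ functional can be determined up to a scalar and a continuous error. Fix a $\Sig$ non-principal ultrafilter $\U$ on $\N$.

\begin{proposition}\label{prop:pin}
Let $\Sigma$ be a linear system with a $\Sig$ solution $f$, and let $\tau$ be a term from $V$ to $\F_p$. Then countably many unknowns and equations can be added to $\Sigma$ so that
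\begin{enumerate}[\rm(1)]
\item $f$ extends to a $\Sig$ solution of the new system;
\item for every approximate solution $g$ of the new system there is $c\in\F_p$ such that $\tau[g]-c\,\tau[f]$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varphi=\tau[f]$, and define a functional on $V^\N$ by
\[
\Phi(a)=\lim_{n\to\U}\varphi(a_n).
\]
For $e\in\F_p^\N$ and $a\in V^\N$, write $e\cdot a=(e_na_n)_n$. Note that $\Phi(a)=0$ implies $\Phi(e\cdot a)=0$ for all $e$.

The map $\Phi$ is $\Sig$, so $\ker\Phi$ is the projection of a coanalytic subset of $V^\N\times W$. Pull this set back along a uniformly continuous surjection $W\to V^\N\times W$. We obtain a uniformly continuous map $w\mapsto a^w$ from $W$ to $V^\N$, and a coanalytic set $P\subseteq W$, such that
\[
\ker\Phi=\{a^w:w\in P\}.
\]
By the tree representation of coanalytic sets~\cite[Section 32]{Kec}, there are trees $S_w\subseteq\N^{<\N}$ with the following two properties. Whether $s\in S_w$ depends only on $s$ and $w\res|s|$. The tree $S_w$ has no infinite branch if and only if $w\in P$.

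For $w\in W$ and $e\in\F_p^\N$, put $[w,e]=(e_n\delta_w)_n\in\M^\N$. Extending each map $w\mapsto a^w_n$ to $\M$, we get a continuous additive map $\partial\colon\M^\N\to V^\N$ with
\[
\partial[w,e]=e\cdot a^w .
\]
Let $\Delta\colon V\to V^\N$ be the diagonal map, and let $\iota_n\colon V\to V^\N$ be the inclusion of the $n$th factor. Let $\varepsilon_s(\mu)=\mu(s)$ for $\mu\in\M$.

\smallskip\noindent\emph{The new system.} Add an unknown $\eta$ from $V^\N$ to $\F_p$, an unknown $\zeta$ from $\M^\N$ to $\M$, and the equations
\begin{equation}\label{eq:pin}
\eta\Delta-\tau,\qquad \eta\iota_n\quad(n\in\N),\qquad \varepsilon_\varnothing\zeta-\eta\partial .
\end{equation}
The choice $f_\eta=\Phi$ satisfies the equations of the first two kinds.

To define $f_\zeta$, let $b(w)$ be the leftmost infinite branch of $S_w$ if $w\notin P$, and the zero sequence $\bar0$ if $w\in P$. The map $b$ is $\Sig$. The span $B$ of all the $[w,e]$ is an analytic subspace of $\M^\N$. It is the direct sum, over $w\in W$, of the subspaces $\{[w,e]:e\in\F_p^\N\}$. So we can define an additive map on $B$ by
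\[
f_\zeta[w,e]=\Phi(e\cdot a^w)\,\delta_{b(w)}.
\]
Take a $\Sig$ projection $\pi$ of $\M^\N$ onto $B$, and extend $f_\zeta$ by
\[
f_\zeta(x)=f_\zeta(\pi x)+\Phi(\partial(x-\pi x))\,\delta_{\bar0}.
\]
Then $f_\zeta$ is $\Sig$, and $\varepsilon_\varnothing f_\zeta=\Phi\partial$. Thus all of~\eqref{eq:pin} is satisfied.

Moreover, $\varepsilon_sf_\zeta[w,e]=0$ whenever $s\notin S_w$. If $w\in P$, this holds because $\Phi(e\cdot a^w)=0$. If $w\notin P$, it holds because $b(w)$ is a branch of $S_w$. For each $s\in\N^{<\N}$, we may therefore apply Proposition~\ref{prop:vanish} to the term $\varepsilon_s\zeta$ and the uniformly continuous map
\[
\alpha_s\colon W\times\F_p^\N\to\M^\N,\qquad \alpha_s(w,e)=\begin{cases}[w,e]&\text{if }s\notin S_w,\\0&\text{if }s\in S_w.\end{cases}
\]
Add all the resulting unknowns and equations. This completes the construction and proves (1).

\smallskip\noindent\emph{Approximate solutions.} Let $g$ be an approximate solution, and put $\Psi=g_\eta$. We first show that
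\begin{equation}\label{eq:cont}
e\mapsto\Psi(e\cdot a)\text{ is continuous on }\F_p^\N\text{ for every }a\in\ker\Phi .
\end{equation}
Choose $w\in P$ with $a^w=a$, and consider the additive map $e\mapsto g_\zeta[w,e]$ from $\F_p^\N$ to $\M$. By Proposition~\ref{prop:vanish}(2), its composition with $\varepsilon_s$ is continuous for every $s\notin S_w$. Since $S_w$ has no infinite branch, \eqref{eq:branch} shows that these functionals $\varepsilon_s$ separate the points of $\M$. By Lemma~\ref{lem:folk}(2), the map $e\mapsto g_\zeta[w,e]$ is continuous. As $\varepsilon_\varnothing g_\zeta-\Psi\partial$ is continuous, \eqref{eq:cont} follows.

Each $\Psi\iota_n$ is continuous by~\eqref{eq:pin}. We claim that all but finitely many of these functionals vanish. Otherwise there is an infinite set $A\notin\U$, and for each $n\in A$ an element $a_n\in V$ with $\Psi\iota_n(a_n)\neq0$. Put $a_n=0$ for $n\notin A$. Then $a\in\ker\Phi$, but $e\mapsto\Psi(e\cdot a)$ is nonzero on infinitely many unit vectors. The unit vectors tend to $0$, so this contradicts~\eqref{eq:cont}.

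Hence $\Psi_0(a)=\sum_n\Psi\iota_n(a_n)$ defines a continuous functional on $V^\N$, and $\Psi-\Psi_0$ vanishes on finitely supported sequences. For $a\in\ker\Phi$, the map $e\mapsto(\Psi-\Psi_0)(e\cdot a)$ is continuous and vanishes on a dense set. So it vanishes at $e=(1,1,\ldots)$. Thus $\Psi-\Psi_0$ vanishes on $\ker\Phi$, and $\Psi-\Psi_0=c\,\Phi$ for some $c\in\F_p$. Finally, $\Phi\Delta=\varphi$ and $\Psi\Delta-\tau[g]$ is continuous. It follows that $\tau[g]-c\varphi$ is continuous.
\end{proof}

\begin{proposition}\label{prop:systems}
For every prime $p$ there is a linear system $\Sigma$ such that $D(\Sigma)$ is one-dimensional and spanned by a solution. There are also linear systems with $|D(\Sigma)|$ equal to $\aleph_0$, to $\cc$ and to $2^\cc$.
\end{proposition}

\begin{proof}
Let $\Sigma_0$ have one unknown $\xi_0$ from $\F_p^\N$ to $\F_p$ and no equations. There are $2^\cc$ functionals on $\F_p^\N$, and only countably many are continuous. So $|D(\Sigma_0)|=2^\cc$. The functional $f_0=\lim_\U$ is a discontinuous $\Sig$ solution of $\Sigma_0$.

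Suppose that $\Sigma_n$ and a $\Sig$ solution $f$ of it have been constructed. For each unknown $\xi_j$ of $\Sigma_n$, fix a countable point-separating family of continuous functionals on $N_j$. For each $\ell$ in this family, apply Proposition~\ref{prop:pin} to the term
\[
(x,v)\mapsto\ell\xi_j(x)+\xi_0(v)
\]
from $M_j\times\F_p^\N$ to $\F_p$. Use different new unknowns in different applications. Let $\Sigma_{n+1}$ be the result of all these additions, and extend $f$ accordingly. Put $\Sigma=\bigcup_n\Sigma_n$. Then $f$ is a solution of $\Sigma$, and its class in $D(\Sigma)$ is nonzero.

Let $g$ be an approximate solution of $\Sigma$. For each pair $(j,\ell)$ there is $c_{j,\ell}\in\F_p$ such that
\[
(x,v)\mapsto\ell(g_j-c_{j,\ell}f_j)(x)+(g_0-c_{j,\ell}f_0)(v)
\]
is continuous. Setting $x=0$ shows that $g_0-c_{j,\ell}f_0$ is continuous. Since $f_0$ is discontinuous, all the $c_{j,\ell}$ have the same value $c$. Setting $v=0$ and applying Lemma~\ref{lem:folk}(2) shows that every $g_j-cf_j$ is continuous. So $f$ spans $D(\Sigma)$.

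Let $\Sigma'$ be the disjoint union of copies $\Sigma^{(n)}$, $n\in\N$, of $\Sigma$. Then $D(\Sigma')\cong\F_p^\N$ has cardinality $\cc$.

Finally, form $\Sigma''$ by adding to $\Sigma'$ an unknown $\xi$ from $\F_p^\N$ to the discrete space $\F_p^{(\N)}$, together with the equations $\pi_n\xi-\xi_0^{(n)}$. Here $\pi_n$ is the $n$th coordinate. An approximate solution $g$ of $\Sigma''$ determines a sequence $(c_n)\in D(\Sigma')$, and
\[
\pi_ng_\xi=c_nf_0+\gamma_n
\]
with each $\gamma_n$ continuous. By Lemma~\ref{lem:folk}(2), this sequence determines the class of $g$. Every finitely supported sequence occurs, with $g_\xi(v)=f_0(v)(c_n)_n$.

Conversely, let $g$ be any approximate solution. Each $v\in\ker f_0$ satisfies $\gamma_n(v)=0$ for all large $n$. The subgroup $\ker f_0$ has finite index, so it is non-meagre. Hence, for some $m$, the closed subgroup $\bigcap_{n\geq m}\ker\gamma_n$ is non-meagre and therefore open. As $f_0$ is discontinuous, this subgroup contains some $v$ with $f_0(v)=1$. Then $c_n=\pi_ng_\xi(v)$ for $n\geq m$, so $(c_n)$ is finitely supported. Thus $|D(\Sigma'')|=\aleph_0$.
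\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
In $L$, the infinite cardinals not exceeding $2^\cc$ are $\aleph_0$, $\cc$ and $2^\cc$. For these values of $\kappa$, and for prime $\kappa$, apply Theorem~\ref{thm:coding} to the systems of Proposition~\ref{prop:systems}. For the remaining finite $\kappa$, take finite products and use Lemma~\ref{lem:product}. This proves (1) and (2). For finite $\kappa$, the group $\Aut(G)$ acts transitively on the $\kappa$ topologies, and the stabilizer of a topology consists of the automorphisms continuous for it. This proves (4).

In every case $G$ has a non-archimedean Polish topology, so it is isomorphic to a closed subgroup of $\Sym(\N)$~\cite[Theorem 1.5.1]{BK}. Since $G$ has finite exponent, its closure in $\N^\N$ consists of permutations. So $G$ is closed in $\N^\N$. The closed submonoids of $\N^\N$ are exactly the endomorphism monoids of relational structures on $\N$, and (3) follows.
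\end{proof}

\section{A model with only three values}\label{sec:three}

We no longer assume $V=L$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Shelah~\cite{She}, the consistency of ZFC implies that of ZF + DC + ``every set of reals has the Baire property''. This theory passes to $L(\mathbb R)$, so we may take a model $\mathfrak N$ of it satisfying $V=L(\mathbb R)$. By Lemma~\ref{lem:folk}(1), which is provable in ZF+DC, every homomorphism of Polish groups in $\mathfrak N$ is continuous.

Let $\mathbb P$ be the set of sequences of reals of countable ordinal length, ordered by extension. This forcing is countably closed. By DC it adds no reals, and hence no countable sequences of reals. It enumerates the reals in order type $\omega_1$. A generic extension $\mathfrak N'$ therefore satisfies ZFC+CH.

Work in $\mathfrak N'$, and suppose that some group has two Polish topologies. Then there are Polish groups $G_0,G_1$ and a discontinuous isomorphism $\varphi\colon G_0\to G_1$. Polish groups are coded by reals, so we may assume that $G_0,G_1\in\mathfrak N$. Choose a name $\dot\varphi$ and a condition $q_*$ forcing that $\dot\varphi$ is a discontinuous isomorphism from $G_0$ to $G_1$.

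We claim that every condition $q$ extending $q_*$ has two extensions that force different values for some $\dot\varphi(x)$. Otherwise the set
\[
\{(x,y):\text{some extension of }q\text{ forces }\dot\varphi(x)=y\}
\]
is a function in $\mathfrak N$, and $q$ forces it to equal $\dot\varphi$. It is then an isomorphism in $\mathfrak N$, and so is continuous. Continuity persists in the extension, contrary to the choice of $q_*$.

Using CH, enumerate $G_0\times G_1$ as $(x_\alpha,y_\alpha)$, $\alpha<\omega_1$. Construct conditions $q_s$, for $s\in2^{<\omega_1}$, with $q_\varnothing=q_*$. If $s$ has length $\alpha$, let $q_{s^\frown0}$ and $q_{s^\frown1}$ be extensions of $q_s$ that both decide $\dot\varphi(x_\alpha)$ and $\dot\varphi^{-1}(y_\alpha)$, and that disagree about some value of $\dot\varphi$. At limit stages take unions. These are countable sequences of reals, so they belong to $\mathbb P$.

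For $b\in2^{\omega_1}$, let $\varphi_b(x)=y$ if some $q_{b\res\alpha}$ forces $\dot\varphi(x)=y$. This defines a map from $G_0$ onto $G_1$. Any finitely many of its values are forced by a single condition extending $q_*$, so it is an isomorphism. Distinct branches give distinct isomorphisms.

Pull the topology of $G_1$ back along each $\varphi_b$. Two branches $b,b'$ give the same topology only if $\varphi_{b'}\varphi_b^{-1}$ is a continuous automorphism of $G_1$, and there are at most $\cc$ of those. There are $2^{\aleph_1}=2^\cc>\cc$ branches, so the group has $2^\cc$ Polish topologies.
\end{proof}

\section{Monoids with finitely many Polish topologies}\label{sec:monoids}

This section takes place in ZFC.

\begin{proof}[Proof of Theorem~\ref{thm:monoids}]
Let
\[
X=\N\sqcup\{\infty_1,\ldots,\infty_{n-1}\}\sqcup\{a,b\}.
\]
Let $G=\Sym(\N)\times\Sym(\{a,b\})$ act on $X$, fixing every $\infty_i$. Let $S\subseteq X^X$ consist of $G$ and the constant maps. We identify each constant map with its value.

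In any Hausdorff semigroup topology on $S$, the disjoint sets
\[
X=\{s:sa=sb\}\qquad\text{and}\qquad G=\{s:(sa,sb)\in\{(a,b),(b,a)\}\}
\]
are closed, and hence clopen. Also $xs=x$ for all $x\in X$ and $s\in S$. So a Polish semigroup topology on $S$ amounts to a Polish group topology on $G$ and a Polish topology on $X$ for which the action is continuous. Fix such a pair of topologies.

The set $\N$ is open in $X$, since its complement is finite. By the Baire category theorem it contains an isolated point, and by transitivity all its points are isolated. The orbits of $G$ are thus discrete, so all point stabilizers are open. The topology of $G$ therefore contains the pointwise topology, and equals it by Lemma~\ref{lem:folk}(1).

Suppose that $x\in X$ is not isolated, and let $U$ be a neighbourhood of $x$. By continuity of the action at $(1,x)$, there are a finite set $E\subseteq\N$ and a neighbourhood $U'$ of $x$ such that $gU'\subseteq U$ for all $g$ fixing $E\cup\{a,b\}$ pointwise. The set $U'$ meets $\N\setminus E$, so $U\supseteq\N\setminus E$. Hence the sequence $0,1,2,\ldots$ converges to $x$. Limits are unique, so $x$ is the only non-isolated point. In particular $x$ is fixed by $G$, and $x=\infty_i$ for some $i$.

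Thus either $X$ is discrete, or for exactly one $i$ the subspace $\N\cup\{\infty_i\}$ is the one-point compactification of $\N$ and all other points are isolated. Each of these $n$ topologies is Polish. Each makes the action continuous, since the permutations that agree with a given $g$ on $g^{-1}(E)$ map $\N\setminus g^{-1}(E)$ into $\N\setminus E$. So $\pst(S)=n$.
\end{proof}

\section{Open questions}

Under GCH, Table~\ref{table} shows that every cardinal up to $2^\cc$ is the number of Polish topologies on some semigroup. When CH fails there are further cardinals to consider.

\begin{question}
Does ZFC prove that some semigroup has exactly $\aleph_1$ Polish semigroup topologies?
\end{question}

Our construction uses CH in Lemma~\ref{lem:koszul}, and it uses a $\Sig$ well-ordering of the reals throughout.

\begin{question}
Is it consistent with the failure of CH that some group has exactly two Polish group topologies? Do CH and large cardinals imply that every group has exactly $0$, $1$ or $2^\cc$ of them?
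\end{question}

The groups we construct are far from being locally compact.

\begin{question}
Is it consistent that some locally compact Polish group has more than one, but only finitely many, Polish group topologies?
\end{question}

\begin{thebibliography}{99}

\bibitem{BE} S. Bardyla and L. Elliott, \emph{Polish topologies on endomorphism monoids of linear orders}, arXiv:2605.26906.

\bibitem{BEMP} S. Bardyla, L. Elliott, J. D. Mitchell and Y. P\'eresse, \emph{Classifying the Polish semigroup topologies on the symmetric inverse monoid}, arXiv:2405.20134.

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

\bibitem{BHK} O. Braun, K. H. Hofmann and L. Kramer, \emph{Automatic continuity of abstract homomorphisms between locally compact and Polish groups}, arXiv:1611.05801.

\bibitem{CL} A. Carderi and F. Le Ma\^itre, \emph{More Polish full groups}, arXiv:1411.5976.

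\bibitem{EJMMMP} L. Elliott, J. Jonu\v{s}as, Z. Mesyan, J. D. Mitchell, M. Morayne and Y. P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1912.07029.

\bibitem{GP} P. Gartside and B. Peji\'c, \emph{Uniqueness of Polish group topology}, Topology Appl. 155 (2008), 992--999.

\bibitem{Gau} E. D. Gaughan, \emph{Topological group structures of infinite symmetric groups}, Proc. Nat. Acad. Sci. U.S.A. 58 (1967), 907--910.

\bibitem{GILV} T. Ghaswala, S. Iyer, R. A. Lyman and N. G. Vlamis, \emph{Mapping class groups have a unique Polish group structure}, arXiv:2608.27218.

\bibitem{Jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Kal} R. R. Kallman, \emph{Uniqueness results for homeomorphism groups}, Trans. Amer. Math. Soc. 295 (1986), 389--396.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

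\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007), 302--350.

\bibitem{Mal} A. I. Mal'cev, \emph{On a correspondence between rings and groups}, Mat. Sb. 50 (1960), 257--266.

\bibitem{Mil} A. W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic 41 (1989), 179--203.

\bibitem{Mon} D. Montgomery, \emph{Continuity in topological groups}, Bull. Amer. Math. Soc. 42 (1936), 879--882.

\bibitem{Oso} B. L. Osofsky, \emph{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. 132 (1968), 217--230.

\bibitem{PS} M. Pinsker and C. Schindler, \emph{The semigroup of increasing functions on the rational numbers has a unique Polish topology}, arXiv:2305.04921.

\bibitem{RS} C. Rosendal and L. C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

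\bibitem{She} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{Sol} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

\bibitem{Wei} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
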